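\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,bbm,enumerate}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Sch}{\mathbf S}
\newcommand{\per}{\mathrm{per}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Products of spectral projections]{The spectral density of a product of spectral projections: a short proof}
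\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank and Pushnitski on the logarithmic asymptotics of $\Tr f(\Pi_\eps(\lambda))$, where $\Pi_\eps(\lambda)$ is a regularised product of spectral projections of two self-adjoint operators. The hypotheses and the class of functions $f$ are unchanged. The proof compares the eigenvalues of $\Pi_\eps(\lambda)$, one by one, with explicit numbers coming from a convolution operator on a circle of length $\abs{\ln\eps}+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Motivation}
The study of Anderson's orthogonality catastrophe \cite{GKM,GKMO} leads to products of spectral projections of two self-adjoint operators $H_0$ and $H$. The main example is the pair $-\Delta$, $-\Delta+V$ in $L^2(\R^d)$ with a short range potential $V$. For $\lambda\in\R$ and $\eps>0$, put
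\begin{align*}
\Pi_\eps^{(1)}(\lambda)&=\1_{(-\infty,\lambda-\eps)}(H_0)\,\1_{(\lambda+\eps,\infty)}(H)\,\1_{(-\infty,\lambda-\eps)}(H_0),
\\
\Pi_\eps^{(2)}(\lambda)&=\psi_\eps^-(H_0-\lambda)\,\psi_\eps^+(H-\lambda)\,\psi_\eps^-(H_0-\lambda).
\end{align*}
Here $\psi_\eps^\pm:\R\to[0,1]$ are continuous, $\psi_\eps^\pm(x)=0$ for $\pm x\leq\eps$, and $\psi_\eps^\pm(x)=1$ for $\pm x\geq2\eps$.

Frank and Pushnitski \cite{FP} proved that, as $\eps\to0$, the eigenvalues of these operators accumulate at the rate $\abs{\ln\eps}$, with a density determined by the scattering matrix $S(\lambda)$ of the pair $H_0$, $H$. Our purpose is to give a simpler proof of their theorem, which is Theorem~\ref{thm:main} below.

\subsection{Earlier work}
The limiting product, with $\eps=0$, is in general not compact. Its absolutely continuous spectrum was described in terms of $S(\lambda)$ by Pushnitski \cite{P1} and by Pushnitski and Yafaev \cite{PY}. Gebert, K\"uttler, M\"uller and Otte \cite{GKMO} treated traces of integer powers of a regularised product for Schr\"odinger operators, by evaluating multiple integrals. Differences of spectral projections are the subject of \cite{P2}.

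The proof in \cite{FP} also starts with powers. It localises in energy by means of a resolvent expansion and almost analytic extensions. It then passes through a chain of products of Hankel operators, whose Schatten norms are estimated by complex interpolation, and applies a trace inequality of Laptev and Safarov \cite{LS} to the last of them. Polynomial approximation gives general $f$, and a monotonicity argument gives $\Pi_\eps^{(2)}$. None of these steps is needed below. Their place is taken by one $L^2$ estimate for an integral kernel and by Mirsky's inequality \eqref{eq:mirsky}. What we do retain from earlier work is listed in Remark~\ref{rem:credit}.

\subsection{Notation}
We write $\norm{\cdot}$ for the operator norm, $\Sch_\infty$ for the compact operators, and $\Sch_q$, $\norm{\cdot}_q$ for the Schatten class and its norm. The singular values of a compact operator $X$ are $s_1(X)\geq s_2(X)\geq\dots$; a finite list is continued by zeros. The letter $C$ stands for constants independent of $\eps$. We use the classical inequality
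\begin{equation}\label{eq:mirsky}
\sum_{n=1}^\infty\abs{s_n(X)-s_n(Y)}^q\leq\norm{X-Y}_q^q,\qquad X,Y\in\Sch_q,\quad 1\leq q<\infty.
\end{equation}
It is due to Mirsky \cite{Mi} for matrices and extends to $\Sch_q$ by finite rank approximation; see also \cite{Ma}.

\section{Main result}\label{sec:main}

\subsection{Assumptions}
The setting is that of \cite{FP}. The operator $H_0$ is self-adjoint and bounded below in a Hilbert space $\cH$, and
$$
H=H_0+V,\qquad V=G^*V_0G,
$$
where $G$ is a bounded operator from $\cH$ to a Hilbert space $\cK$ and $V_0=V_0^*$ is bounded in $\cK$. Fix $\lambda_*\in\R$ and define the non-decreasing operator functions
$$
F_0(\lambda)=G\1_{(-\infty,\lambda)}(H_0)G^*,\qquad F(\lambda)=V_0G\1_{(-\infty,\lambda)}(H)G^*V_0.
$$

\begin{assumption}\label{ass:global}
There are $p\geq1$, $m\geq0$ and $M>-\inf\spec H_0$ such that
$$
G(H_0+M)^{-1/2}\in\Sch_\infty,\qquad G(H_0+M)^{-1/2-m}\in\Sch_{2p}.
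$$
\end{assumption}

\begin{assumption}\label{ass:local}
On some interval $[\lambda_*-\delta,\lambda_*+\delta]$, $\delta>0$, the functions $F_0$ and $F$ are differentiable in $\Sch_p$, and $F_0'$, $F'$ are H\"older continuous in $\Sch_p$ with an exponent $\varkappa>0$.
\end{assumption}

From scattering theory we take only the standard stationary formula for the scattering matrix \cite[Chapters 5 and 7]{Ya}, on which \cite{FP} relies as well. Let $T(z)=V_0G(H-z)^{-1}G^*V_0$. Under the above assumptions the limit $T(\lambda_*+i0)$ exists, $S(\lambda_*)$ is unitary, and
\begin{equation}\label{eq:stat}
\begin{gathered}
S(\lambda_*)=I-2\pi i\,Z\bigl(V_0-T(\lambda_*+i0)\bigr)Z^*,
\\
Z^*Z=F_0'(\lambda_*),\qquad \im T(\lambda_*+i0)=\pi F'(\lambda_*),
\end{gathered}
\end{equation}
where $Z$ is a bounded operator from $\cK$ to the space in which $S(\lambda_*)$ acts. Let $e^{i\theta_\ell}$, $\ell=1,\dots,L$, $L\leq\infty$, be the eigenvalues of $S(\lambda_*)$, repeated according to multiplicity, and set
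$$
a_\ell=\tfrac12\abs{e^{i\theta_\ell}-1}\in[0,1].
$$

\subsection{Main result}

\begin{theorem}[Frank and Pushnitski \cite{FP}]\label{thm:main}
Suppose that Assumptions~\ref{ass:global} and \ref{ass:local} are satisfied, and let $f(t)=t^pg(t)$ with $g\in C[0,1]$. Then for $j=1,2$,
\begin{equation}\label{eq:main}
\lim_{\eps\to+0}\frac{\Tr f(\Pi_\eps^{(j)}(\lambda_*))}{\abs{\ln\eps}}
=\frac1{2\pi}\sum_{\ell=1}^L\int_{-\infty}^\infty f\biggl(\frac{a_\ell^2}{\cosh^2(\pi x)}\biggr)dx
=\int_0^1f(t)\mu(t)\,dt,
\end{equation}
where
$$
\mu(t)=\frac1{2\pi^2}\sum_{\ell=1}^L\frac{\1_{(0,a_\ell^2)}(t)}{t\sqrt{1-t/a_\ell^2}}.
$$
\end{theorem}

We deduce this from a statement about individual eigenvalues. Put $\tau=\ln(\delta/\eps)$, and let $\sigma_1(\eps)\geq\sigma_2(\eps)\geq\dots$ be the non-zero numbers among
\begin{equation}\label{eq:sigma}
\frac{a_\ell}{\cosh(2\pi^2\nu/\tau)},\qquad \ell=1,\dots,L,\quad \nu\in\Z,
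\end{equation}
listed with repetitions. If all $a_\ell$ vanish, put $\sigma_n(\eps)=0$.

\begin{theorem}\label{thm:eig}
Under Assumptions~\ref{ass:global} and \ref{ass:local}, for $j=1,2$,
$$
\sum_{n=1}^\infty\Bigl\lvert s_n\bigl(\Pi_\eps^{(j)}(\lambda_*)\bigr)^{1/2}-\sigma_n(\eps)\Bigr\rvert^{2p}=O(1),\qquad\eps\to+0.
$$
\end{theorem}

\noindent\textit{Discussion.}
\begin{enumerate}[(1)]
\item
Theorem~\ref{thm:eig} explains the form of \eqref{eq:main}: the sum $\tau^{-1}\sum_nf(\sigma_n(\eps)^2)$ is a Riemann sum for the middle expression. We have not found Theorem~\ref{thm:eig} in the literature.
\item
Once \eqref{eq:stat} is granted, Assumption~\ref{ass:global} is used only through the inclusion $V\1_{(-\infty,\lambda_*)}(H_0)\in\Sch_{2p}$. No global Schatten class estimate for $H$ is required.
\item
For Schr\"odinger operators with $\abs{V(x)}\leq C(1+\abs{x})^{-\rho}$, $\rho>1$, and $\lambda_*>0$, the assumptions are verified in \cite{FP} for all $p\geq1$ with $p>\max\{d/\rho,(d-1)/(\rho-1)\}$.
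\end{enumerate}

\subsection{Key ideas in the proof}\label{sec:ideas}
From now on we take $\lambda_*=0$, which is achieved by a shift, and $0<\eps\leq\delta/e$, so that $\tau\geq1$. Both regularisations can be written as
\begin{equation}\label{eq:X}
\Pi_\eps^{(j)}(0)=X_\eps^*X_\eps,\qquad X_\eps=\varphi(H)\varphi_0(-H_0).
\end{equation}
For $j=1$ we take $\varphi=\varphi_0=\1_{(\eps,\infty)}$, and for $j=2$ we take $\varphi=(\psi_\eps^+)^{1/2}$ and $\varphi_0(x)=\psi_\eps^-(-x)$. In either case $\varphi$ and $\varphi_0$ have values in $[0,1]$, vanish on $(-\infty,\eps]$, are continuous on $(\eps,\infty)$ and equal $1$ on $[2\eps,\infty)$. Nothing else about them will be used.

We work with $X_\eps$ and not with $X_\eps^*X_\eps$. The relevant class is then $\Sch_{2p}$, and since $2p\geq2$, the norm of an integral operator in this class is bounded by the $L^2$ norm of its kernel. After energies outside $(-\delta,\delta)$ are removed, $X_\eps$ becomes an integral operator on the interval $(0,\tau)$. Its kernel differs from that of a convolution on the \emph{circle} $\R/\tau\Z$ by a function whose $L^2$ norm stays bounded as $\tau\to\infty$. Fourier series show that the singular values of this convolution are exactly the numbers \eqref{eq:sigma}.

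\begin{remark}\label{rem:credit}
Formula \eqref{eq:sylv} below is Heinz's solution of Sylvester's equation, and \eqref{eq:DK} is a bound of Davis--Kahan type; see \cite{BR,DK}. The use of \eqref{eq:sylv} for products of projections, and Lemma~\ref{lem:S}, come from \cite{P1} and also appear in \cite{FP}. A model with the kernel $1/(\lambda+\lambda')$ in the energy variables is used in \cite{PY}, and the logarithmic substitution that makes this kernel a convolution is used in \cite{FP}. Periodisation is the continuous form of the familiar comparison of Toeplitz matrices with circulants \cite{Gr}. Lemma~\ref{lem:test} is the integral version of an inequality of Bhatia and Kittaneh \cite{BK}, and \eqref{eq:scalar} is an inequality of the kind used by Brezis and Lieb \cite{BL}. Our contribution is to combine these devices at the level of $X_\eps$.
\end{remark}

\subsection{The structure of the paper}
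Section~\ref{sec:loc} removes the distant energies, Section~\ref{sec:int} produces the integral operator, and Section~\ref{sec:per} compares it with the periodic one. Both theorems are proved in Section~\ref{sec:end}.

\section{Spectral localization}\label{sec:loc}

\begin{lemma}\label{lem:sylv}
Let $a,b>0$, and let $\alpha,\beta:\R\to[0,1]$ be Borel functions that vanish outside $[a,\infty)$ and $[b,\infty)$ respectively. Then
\begin{gather}
\alpha(H)\beta(-H_0)=\int_0^\infty e^{-tH}\alpha(H)\,V\,e^{tH_0}\beta(-H_0)\,dt,
\label{eq:sylv}
\\
\norm{\alpha(H)\beta(-H_0)}_{2p}\leq\frac{\norm{V\1_{(-\infty,0)}(H_0)}_{2p}}{a+b}<\infty.
\label{eq:DK}
\end{gather}
\end{lemma}

\begin{proof}
The operators $e^{-tH}\alpha(H)$ and $e^{tH_0}\beta(-H_0)$ have norms at most $e^{-ta}$ and $e^{-tb}$. They are strongly continuous for $t\geq0$ and differentiable for $t>0$. The second one maps into the domain of $H_0$, which is also the domain of $H$. Hence the derivative of their product is minus the integrand in \eqref{eq:sylv}, and integration gives \eqref{eq:sylv}.

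The $\Sch_{2p}$ norm of the integrand is at most $e^{-t(a+b)}\norm{V\1_{(-\infty,0)}(H_0)}_{2p}$. This is finite by Assumption~\ref{ass:global}, because $(H_0+M)^{1/2+m}\1_{(-\infty,0)}(H_0)$ is bounded. Integrating, we get \eqref{eq:DK}.
\end{proof}

In particular, $X_\eps\in\Sch_{2p}$. Let $J=(\eps,\delta)$ and
$$
\wt X_\eps=(\varphi\1_J)(H)\,(\varphi_0\1_J)(-H_0).
$$
Then
$$
X_\eps-\wt X_\eps=(\varphi\1_{[\delta,\infty)})(H)\,\varphi_0(-H_0)+(\varphi\1_J)(H)\,(\varphi_0\1_{[\delta,\infty)})(-H_0).
$$
Estimate \eqref{eq:DK} applies to each term with $a+b\geq\delta$, and so
\begin{equation}\label{eq:loc}
\norm{X_\eps-\wt X_\eps}_{2p}\leq C.
\end{equation}

\section{Reduction to an integral operator}\label{sec:int}

We parametrise $J$ by $\lambda_x=\delta e^{-x}$, $0<x<\tau$, and put
$$
B(x)=\varphi(\lambda_x)F'(\lambda_x)^{1/2},\qquad B_0(x)=\varphi_0(\lambda_x)F_0'(-\lambda_x)^{1/2}.
$$
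Let $K_\eps$ be the integral operator in $L^2((0,\tau),\cK)$ with the kernel
$$
k(x-y)B(x)B_0(y),\qquad\text{where}\quad k(x)=\frac1{2\cosh(x/2)}.
$$

\begin{lemma}\label{lem:int}
The operators $\wt X_\eps$ and $K_\eps$ have the same singular values.
\end{lemma}

\begin{proof}
For $t\geq0$ define operators from $\cK$ to $\cH$ and from $\cK$ to $L^2((0,\tau),\cK)$ by
\begin{align*}
Y(t)&=e^{-tH}(\varphi\1_J)(H)G^*V_0,
&(\wh Y(t)u)(x)&=\lambda_x^{1/2}e^{-t\lambda_x}B(x)u,
\\
Y_0(t)&=e^{tH_0}(\varphi_0\1_J)(-H_0)G^*,
&(\wh Y_0(t)u)(x)&=\lambda_x^{1/2}e^{-t\lambda_x}B_0(x)u.
\end{align*}
By \eqref{eq:sylv} and the identity $\int_0^\infty(\lambda_x\lambda_y)^{1/2}e^{-t(\lambda_x+\lambda_y)}dt=k(x-y)$,
$$
\wt X_\eps=\int_0^\infty Y(t)Y_0(t)^*\,dt,\qquad K_\eps=\int_0^\infty\wh Y(t)\wh Y_0(t)^*\,dt.
$$
The spectral theorem and the substitution $\lambda=\lambda_x$ give
$$
Y(t')^*Y(t)=\int_\eps^\delta e^{-(t+t')\lambda}\varphi(\lambda)^2F'(\lambda)\,d\lambda=\wh Y(t')^*\wh Y(t).
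$$
So the map $\sum_i\wh Y(t_i)u_i\mapsto\sum_iY(t_i)u_i$ on finite sums is well defined and isometric. Extend it by continuity, and by zero on the orthogonal complement. The result is a partial isometry $U$ with $U\wh Y(t)=Y(t)$ and $U^*Y(t)=\wh Y(t)$ for all $t$. In the same way we obtain $U_0$ for the pair $\wh Y_0$, $Y_0$. Thus $\wt X_\eps=UK_\eps U_0^*$ and $K_\eps=U^*\wt X_\eps U_0$. Multiplication by contractions does not increase singular values, and the lemma follows.
\end{proof}

\section{Comparison with a convolution on a circle}\label{sec:per}

\begin{lemma}\label{lem:test}
Let $R$ be an integral operator in $L^2((0,\tau),\cK)$ whose kernel is a bounded continuous function from $(0,\tau)^2$ to $\Sch_{2p}$. Then
$$
\norm{R}_{2p}^2\leq\int_0^\tau\!\!\int_0^\tau\norm{R(x,y)}_{2p}^2\,dx\,dy.
$$
\end{lemma}

\begin{proof}
Define $R_x:L^2((0,\tau),\cK)\to\cK$ by $R_xu=\int_0^\tau R(x,y)u(y)\,dy$. Then
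$$
R^*R=\int_0^\tau R_x^*R_x\,dx,\qquad R_xR_x^*=\int_0^\tau R(x,y)R(x,y)^*\,dy.
$$
Apply the triangle inequality in $\Sch_p$ to both integrals, and use the identity $\norm{Q^*Q}_p=\norm{QQ^*}_p=\norm{Q}_{2p}^2$.
\end{proof}

Put
$$
A=F'(0)^{1/2},\qquad A_0=F_0'(0)^{1/2},\qquad k_\tau(x)=\sum_{\nu\in\Z}k(x+\nu\tau).
$$
Note that $A,A_0\in\Sch_{2p}$. Let $K_\eps^\per$ be the operator in $L^2((0,\tau),\cK)$ with the kernel $k_\tau(x-y)AA_0$.

\begin{lemma}\label{lem:per}
We have $\norm{K_\eps-K_\eps^\per}_{2p}\leq C$.
\end{lemma}

\begin{proof}
For bounded operators $P,Q\geq0$ one has $\norm{P^{1/2}-Q^{1/2}}^2\leq\norm{P-Q}$. Indeed, $P\leq(Q^{1/2}+\norm{P-Q}^{1/2})^2$, the same holds with $P$ and $Q$ interchanged, and the square root is operator monotone.

By Assumption~\ref{ass:local}, it follows that $B$ and $B_0$ are continuous in the operator norm; they are also bounded in $\Sch_{2p}$, uniformly in $\eps$. For $x\leq\tau-\ln2$ we have $\varphi(\lambda_x)=\varphi_0(\lambda_x)=1$, and therefore $\norm{B(x)-A}^2+\norm{B_0(x)-A_0}^2\leq Ce^{-\varkappa x}$. The remaining values of $x$ form an interval of length $\ln2$. Hence
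\begin{equation}\label{eq:freeze}
\int_0^\tau\bigl(\norm{B(x)-A}^2+\norm{B_0(x)-A_0}^2\bigr)\,dx\leq C.
\end{equation}
Next, $k(z)\leq e^{-\abs{z}/2}$ and $\tau\geq1$, so for $\abs{z}<\tau$,
$$
0\leq k_\tau(z)-k(z)\leq2\sum_{\nu\geq1}e^{-(\nu\tau-\abs{z})/2}\leq Ce^{-(\tau-\abs{z})/2}.
$$
The kernel of $R=K_\eps-K_\eps^\per$ is
$$
R(x,y)=k(x-y)\bigl[(B(x)-A)B_0(y)+A(B_0(y)-A_0)\bigr]-(k_\tau-k)(x-y)AA_0.
$$
By the above, it is continuous in $\Sch_{2p}$ and satisfies
$$
\norm{R(x,y)}_{2p}^2\leq Ck(x-y)^2\bigl(\norm{B(x)-A}^2+\norm{B_0(y)-A_0}^2\bigr)+Ce^{-(\tau-\abs{x-y})}.
$$
The integral of the first term over $(0,\tau)^2$ is at most $C$, by \eqref{eq:freeze} and because $k\in L^2(\R)$. For the second term,
$$
\int_0^\tau\!\!\int_0^\tau e^{-(\tau-\abs{x-y})}\,dx\,dy=2\int_0^\tau ve^{-v}\,dv\leq2.
$$
Lemma~\ref{lem:test} completes the proof.
\end{proof}

\section{Putting it all together}\label{sec:end}

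\subsection{The scattering matrix}

\begin{lemma}\label{lem:S}
The non-zero $a_\ell$ are the non-zero singular values of $\pi AA_0$, with the same multiplicities. In particular, $\sum_\ell a_\ell^{2p}<\infty$.
\end{lemma}

\begin{proof}
Write $S=S(0)$. By unitarity and \eqref{eq:stat},
$$
\tfrac14(S-I)^*(S-I)=\tfrac12\re(I-S)=\pi Z\bigl(\im T(+i0)\bigr)Z^*=\pi^2(AZ^*)^*(AZ^*).
$$
Also $(AZ^*)(AZ^*)^*=AA_0^2A=(AA_0)(AA_0)^*$. Thus $\frac12(S-I)$, $\pi AZ^*$ and $\pi AA_0$ have the same non-zero singular values, and the last operator is in $\Sch_{2p}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:eig} and \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
The operator $K_\eps^\per$ is the tensor product of $AA_0$ and the convolution with $k_\tau$ on $\R/\tau\Z$. This convolution is diagonal in the basis $e^{2\pi i\nu x/\tau}$, $\nu\in\Z$, with the eigenvalues
$$
\int_0^\tau k_\tau(x)e^{-2\pi i\nu x/\tau}\,dx=\int_{-\infty}^\infty\frac{e^{-2\pi i\nu x/\tau}}{2\cosh(x/2)}\,dx=\frac{\pi}{\cosh(2\pi^2\nu/\tau)}.
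$$
By Lemma~\ref{lem:S}, therefore, $s_n(K_\eps^\per)=\sigma_n(\eps)$. By Lemma~\ref{lem:int}, $s_n(\wt X_\eps)=s_n(K_\eps)$. Applying \eqref{eq:mirsky} twice, and then \eqref{eq:loc} and Lemma~\ref{lem:per}, we obtain
$$
\Bigl(\sum_n\abs{s_n(X_\eps)-\sigma_n(\eps)}^{2p}\Bigr)^{1/(2p)}\leq\norm{X_\eps-\wt X_\eps}_{2p}+\norm{K_\eps-K_\eps^\per}_{2p}\leq C.
$$
By \eqref{eq:X}, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi(x)=\sum_\ell f(a_\ell^2/\cosh^2(\pi x))$. Since $\sum_\ell a_\ell^{2p}<\infty$, the function $\Phi$ is continuous and $\abs{\Phi(x)}\leq Ce^{-2\pi p\abs{x}}$. Its Riemann sums therefore converge:
\begin{equation}\label{eq:riemann}
\frac1\tau\sum_nf(\sigma_n(\eps)^2)=\frac1\tau\sum_{\nu\in\Z}\Phi(2\pi\nu/\tau)\to\frac1{2\pi}\int_{-\infty}^\infty\Phi(x)\,dx,\qquad\eps\to+0.
\end{equation}
The case $g=1$ shows that $\sum_n\sigma_n(\eps)^{2p}\leq C\tau$.

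Next, for every $\eta>0$ there is a constant $C_\eta$ such that
\begin{equation}\label{eq:scalar}
\abs{f(s^2)-f(\sigma^2)}\leq\eta\,\sigma^{2p}+C_\eta\abs{s-\sigma}^{2p},\qquad s,\sigma\in[0,1].
\end{equation}
Indeed, if $\abs{s-\sigma}<r\sigma$, then the left side is at most
$$
\sigma^{2p}\Bigl(\abs{(s/\sigma)^{2p}-1}\max\abs{g}+\abs{g(s^2)-g(\sigma^2)}\Bigr).
$$
As $g$ is uniformly continuous, we can fix $r=r(\eta)>0$ so small that this does not exceed $\eta\sigma^{2p}$. If $\abs{s-\sigma}\geq r\sigma$, then $s$ and $\sigma$ are both at most $(1+1/r)\abs{s-\sigma}$, and we may take $C_\eta=2(1+1/r)^{2p}\max\abs{g}$.

Since $\norm{X_\eps}\leq1$ and $a_\ell\leq1$, we can apply \eqref{eq:scalar} with $s=s_n(X_\eps)$ and $\sigma=\sigma_n(\eps)$. Summing over $n$ and using Theorem~\ref{thm:eig}, we get
$$
\Bigl\lvert\Tr f(\Pi_\eps^{(j)}(0))-\sum_nf(\sigma_n(\eps)^2)\Bigr\rvert\leq C\eta\tau+CC_\eta,
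$$
with $C$ independent of $\eta$. Divide by $\tau$, let $\eps\to+0$, and then let $\eta\to0$. Together with \eqref{eq:riemann} and $\tau/\abs{\ln\eps}\to1$, this proves the first equality in \eqref{eq:main}. The second follows from the substitution $t=a_\ell^2/\cosh^2(\pi x)$, for which $\abs{dt}=2\pi t\sqrt{1-t/a_\ell^2}\,\abs{dx}$, on each of the half-lines $\pm x>0$.
\end{proof}

\end{document}
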